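\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact optimal stopping for linear switching diffusions:\\ a corrected integral equation and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a theorem of Ernst and Mei which identifies the optimal stopping boundaries of a two-dimensional linear switching diffusion as the unique solution to a nonlinear integral equation. As stated in arXiv:2107.14441, the theorem is false: the equation fails whenever the Markov chain is irreducible and the two boundaries differ. We correct it by killing the process when it switches regime from inside the stopping region, and by including the switching term in the admissibility condition. Under the original assumptions, we then give a short proof of the representation of the value function, of the integral equation, and of uniqueness. The proof rests on one difference quotient and on the monotonicity of the flow. It needs no elliptic regularity, no smooth fit and no generalized It\^o formula. We conclude with an example showing that neither correction can be omitted.
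\end{abstract}

\noindent{\bf Keywords.} Optimal stopping, switching diffusions, nonlinear integral equation, transition region.

\smallskip
\noindent{\bf MSC 2010 Codes}: Primary: 60G40. Secondary: 60J60, 45G15.

\section{Introduction}\label{intro}

Let $\alpha$ be a continuous-time Markov chain on $M=\{1,2\}$, let $W=(W^1,W^2)$ be an independent standard Brownian motion, and let $X=(X^1,X^2)$ solve
\begin{equation}\label{SDE}
dX^i_t=\Big(a^i(\alpha_t)+\sum_{k=1}^2b^{ik}(\alpha_t)X^k_t\Big)dt+\sigma^i(\alpha_t)X^i_t\,dW^i_t,\qquad i=1,2.
\end{equation}
For a constant $\lambda_0>0$ and a concave increasing running cost $H$, we study the optimal stopping problem
\begin{equation}\label{value}
V(\iota,x)=\inf_\tau\EE_{\iota,x}\int_0^\tau e^{-\lambda_0t}H(\alpha_t,X_t)\,dt .
\end{equation}

Ernst and Mei \cite{EM} showed that one should stop as soon as $X^2_t\ge b_{\alpha_t}(X^1_t)$, for two curves $b_1$ and $b_2$. Their main result \cite[Theorem 5.1]{EM}\footnote{All references to \cite{EM} are to the arXiv version. We have not compared it with the journal text.} asserts that
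\begin{equation}\label{EMrep}
V(\iota,x)=\EE_{\iota,x}\int_0^\infty e^{-\lambda_0t}H(\alpha_t,X_t)\,I\big(X^2_t<b_{\alpha_t}(X^1_t)\big)\,dt,
\end{equation}
with the expectation written in terms of the transition density. It also asserts that $(b_1,b_2)$ is the only pair of bounded continuous functions with
\begin{equation}\label{EMadm}
H\big(\iota,z,b_\iota(z)\big)\ge0\qquad(\iota\in M,\ z>0)
\end{equation}
for which the right-hand side of \eqref{EMrep} vanishes at all the points $(\iota,z,b_\iota(z))$.

This statement cannot be proved as it stands, because it is false in general. The obstacle is the \emph{transition region}, where one stops in regime $\iota$ but continues in the other regime $\jmath$. There $V(\iota,\cdot)$ vanishes, but the generator applied to $V$ equals $q_\iota V(\jmath,\cdot)$, where $q_\iota$ is the switching rate. This contribution is missing from the decomposition \cite[(5.5)]{EM}. Two changes repair the theorem. The integral in \eqref{EMrep} must end at the first time that the chain jumps while the process is in the stopping region, and the term $q_\iota V(\jmath,\cdot)$ must enter the sign condition \eqref{EMadm}. With these changes we prove every assertion of the theorem, with no additional hypothesis (Theorem \ref{main}). If the chain never jumps, both changes are void and we recover the original statement.

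The usual route to a formula such as \eqref{EMrep} is to prove smooth fit, control the second derivatives of $V$, and apply an extension of It\^o's formula (see \cite{CD,DP,Pe07,PS}). It is the route taken in \cite{EM}. The Green kernel theory of \cite{CCMS} proves uniqueness once such a formula is known, and \cite{KR} obtains one for American options from reflected backward equations and variational inequalities. Extra terms caused by jumps out of the stopping region are known for jump diffusions \cite{Pham}. In a different regime switching problem, Liu and Privault \cite{LP} derive a boundary equation which involves the value function as well as the boundaries.

Our proof never differentiates $V$ in space. We show that the difference quotient of the semigroup at $V$ is bounded, and we compute its limit \emph{away from} the stopping boundary. The boundary itself can be ignored because the flow of \eqref{SDE} is strictly increasing in the initial point. Such quotients are Meyer's approximate Laplacians \cite{Meyer}, and the bound on them is a form of the known absolute continuity of the compensator of a Snell envelope \cite{Jacka,JN}. The truncation of $H$, the concavity argument and the conditioning on the first jump all appear in \cite{EM}. The uniqueness proof adapts Peskir's argument \cite{Pe05} (see also \cite{CCMS,DuPe}), with a contraction to couple the regimes and to replace its last step. No result of \cite{EM} is used.

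Section \ref{sec:pre} collects the assumptions and the standard facts that we need. Section \ref{sec:osb} constructs the optimal stopping boundary, and Section \ref{sec:rep} represents the value function. Section \ref{sec:nie} states and proves the main theorem. Section \ref{sec:ex} determines exactly when \eqref{EMrep} holds and gives the counterexample.

\section{Preliminaries}\label{sec:pre}

Put $S=[0,\infty)^2$, $S^\circ=(0,\infty)^2$ and $Z=(\alpha,X)$. Topological notions are relative to $S$. For a function $u$ on $M\times S$ or a set $A\subset M\times S$, we write $u_\iota$ and $A_\iota$ for the $\iota$th layer. Throughout, $\jmath=3-\iota$ is the other regime, $q_\iota\ge0$ is the rate at which $\alpha$ leaves $\iota$, and
\[
r_\iota:=\lambda_0+q_\iota,\qquad \kappa:=\max_{\iota\in M}q_\iota/r_\iota<1 .
\]
The following hypotheses are those of \cite{EM}. The first two are in force throughout. The third serves only to make the optimal time finite in Corollary \ref{cor}.

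\begin{assumption}\label{A1}
In both regimes, $a^1,a^2,b^{12},b^{21}\ge0$ and $\sigma^1,\sigma^2\ne0$.
\end{assumption}

\begin{assumption}\label{A2}
Each $H_\iota$ is locally Lipschitz and concave on $S$, is increasing in each variable, and tends to $\infty$ along both axes.
\end{assumption}

\begin{assumption}\label{A3}
For $i=1,2$, the solution $\widetilde X^i$ of the $i$th equation in \eqref{SDE} with the term $k\ne i$ deleted is recurrent to $(c,\infty)$ for every $c>0$.
\end{assumption}

Fix $m>0$ with $H\ge-m$. Stopping times refer to the augmented filtration of $(\alpha,W)$, which does not depend on $x$. For $x\in S^\circ$ this is also the filtration of $Z$, since $W$ can be recovered from \eqref{SDE}. We allow $\tau=\infty$. This does not change \eqref{value}, because the cost of $\tau\wedge n$ tends to that of $\tau$. Discounted terminal values are zero at infinite times, and $0\cdot\infty=0$.

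The process $Z$ is Feller, and we write $\LL$ for its generator (see \cite{YZ}). Let $\mathcal E^i>0$ be the stochastic exponential of $\int b^{ii}(\alpha_s)ds+\int\sigma^i(\alpha_s)dW^i_s$. Variation of constants gives
\[
X^i_t=\mathcal E^i_t\Big(x_i+\int_0^t\frac{a^i(\alpha_s)+b^{ik}(\alpha_s)X^k_s}{\mathcal E^i_s}\,ds\Big),\qquad k\ne i .
\]
Iterating this formula shows that $X$ stays in $S$, that $X^i\ge\widetilde X^i$, that a coordinate which starts positive stays positive, and that the solution started at $x$ is
\begin{equation}\label{flow}
X^x_t=X^0_t+\Phi_tx,\quad\text{where the matrix $\Phi_t$ has entries $\ge0$ and diagonal entries $>0$.}
\end{equation}

We use one result from the general theory of optimal stopping for Feller processes (\cite[Chapter 3]{Sh}, \cite[Section 2.2]{PS}), and only for bounded data.

\begin{itemize}
\item[(S)] Let $g$ be bounded and continuous, and let $v$ be the value of \eqref{value} with $g$ in place of $H$. (Then $v$ is continuous, by \eqref{flow} and dominated convergence.) The bounded process
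\[
e^{-\lambda_0t}v(Z_t)+\int_0^te^{-\lambda_0s}g(Z_s)\,ds
\]
is a submartingale. It is a martingale up to the first entry time of $Z$ into $\{v=0\}$, and that time is optimal.
\end{itemize}

\subsection{The diffusion on a single layer}

Let $Y=Y^{\iota,x}$ solve \eqref{SDE} from $x$ with the chain frozen at $\iota$. It has continuous paths and satisfies \eqref{flow}. For Borel $g:S\to(-\infty,\infty]$ bounded from below, put
\[
G_\iota g(x):=\EE\int_0^\infty e^{-r_\iota t}g(Y_t)\,dt .
\]
For a stopping time $\theta$ of $W$, the strong Markov property reads
\begin{equation}\label{SM}
G_\iota g(x)=\EE\Big[\int_0^\theta e^{-r_\iota t}g(Y_t)\,dt+e^{-r_\iota\theta}G_\iota g(Y_\theta)\Big].
\end{equation}
We need two elementary properties of $Y$.
\begin{itemize}
\item[(Y1)] The probability that $Y$ leaves a given neighborhood of $x$ by time $h$ is $O(h^2)$ as $h\downarrow0$.
\item[(Y2)] Let $B\ni x$ be a bounded open rectangle with closure in $S^\circ$. With positive probability, $Y$ enters any given non-empty open subset of $B$ before leaving $B$. In particular, $G_\iota g>0$ on $S^\circ$ if $g\ge0$ is positive on a non-empty open set.
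\end{itemize}
The first follows from the moment bound $\EE\sup_{t\le h}|Y_t-x|^4=O(h^2)$. The second follows from Girsanov's theorem, since inside $B$ the process $(\log Y^i/\sigma^i(\iota))_{i=1,2}$ is a Brownian motion with bounded drift.

For a Borel set $A\subset M\times S$, let $\zeta_A$ be the first jump time $t$ of $\alpha$ at which $(\alpha_{t-},X_t)\notin A$, with $\zeta_A=\infty$ if there is none. For Borel $g$ bounded from below, define
\[
R^Ag(\iota,x):=\EE_{\iota,x}\int_0^{\zeta_A}e^{-\lambda_0t}g(Z_t)\,dt .
\]
For $A=M\times S$ this is the ordinary resolvent of $Z$, which we denote by $R$.

\begin{lemma}\label{firstjump}
The function $u=R^Ag$ satisfies
\begin{equation}\label{system}
u_\iota=G_\iota\big[g_\iota+q_\iota\one_{A_\iota}u_\jmath\big],\qquad\iota\in M .
\end{equation}
If $g$ is bounded, then \eqref{system} has no other bounded solution.
\end{lemma}

\begin{proof}
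The first jump time $T$ of $\alpha$ is exponential with rate $q_\iota$ and independent of $W$, and $X=Y$ on $[0,T]$. At time $T$ the integral ends if $Y_T\notin A_\iota$, and otherwise it restarts from $(\jmath,Y_T)$. Integrating out $T$ gives \eqref{system}. The difference $w$ of two bounded solutions satisfies $\|w\|_\infty\le\kappa\|w\|_\infty$, so $w=0$.
\end{proof}

\section{Optimal stopping boundary}\label{sec:osb}

Clearly $-m/\lambda_0\le V\le0$. The continuation and stopping regions are the subsets
\[
C:=\{V<0\},\qquad D:=\{V=0\}
\]
of $M\times S$. Let $V^N$ be the value of \eqref{value} for the bounded cost $H^N:=H\wedge N$. We first show that a single truncation loses nothing.

\begin{lemma}\label{trunc}
The region $C$ is bounded, and there is an $N$ such that $V=V^N$ and $H=H^N$ on $C$. The first entry time $\tau_D$ of $Z$ into $D$ is optimal.
\end{lemma}

\begin{proof}
Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\ell\ge1$ put
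\[
\phi(x):=-\frac m{\lambda_0}\,\chi\Big(\frac{x_1+x_2}{\ell}\Big).
\]
The coefficients in \eqref{SDE} grow at most linearly, so $|\LL\phi|\le K$ with $K$ independent of $\ell$. By Assumption \ref{A2} we can fix $\ell$ so that $H\ge K$ for $x_1+x_2\ge\ell$. Let $N\ge K$ be the maximum of $H$ over $\{x_1+x_2\le2\ell\}$. Then
\[
H^N\ge\lambda_0\phi-\LL\phi\quad\text{on }M\times S,
\]
because the right-hand side equals $-m$ for $x_1+x_2\le\ell$ and is at most $K$ elsewhere. By Dynkin's formula, every $\tau$ satisfies
\[
\EE_{\iota,x}\int_0^\tau e^{-\lambda_0t}H^N(Z_t)\,dt\ge\phi(x)-\EE_{\iota,x}\,e^{-\lambda_0\tau}\phi(X_\tau)\ge\phi(x).
\]
Hence $V^N=0$ for $x_1+x_2\ge2\ell$, and so $H=H^N$ on $\{V^N<0\}$. The optimal time for $V^N$ given by (S) therefore has the same cost under $H$ as under $H^N$. Thus $V\le V^N$, and the reverse inequality is obvious.
\end{proof}

We fix this $N$ from now on. For $z>0$ define
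\[
b_\iota(z):=\inf\{y\ge0:V(\iota,z,y)=0\}.
\]

\begin{proposition}\label{shape}
Each $V_\iota$ is continuous, concave and increasing on $S$. Each $b_\iota$ is bounded, decreasing, convex and continuous. For $x_1>0$ we have $x\in C_\iota$ if and only if $x_2<b_\iota(x_1)$.
\end{proposition}

\begin{proof}
The function $V=V^N$ is continuous by (S). By \eqref{flow}, the cost of each fixed $\tau$ is concave and increasing in $x$, and hence so is the infimum. Therefore $D_\iota=\{V_\iota\ge0\}$ is closed, convex and stable under increasing either coordinate, and its complement is bounded. This gives the remaining claims, a finite convex function on $(0,\infty)$ being continuous.
\end{proof}

Seen from a single layer, \eqref{value} is a stopping problem for $Y$ in which a switch pays the value of the other layer. Accordingly, put
\[
f_\iota:=H_\iota+q_\iota V_\jmath,\qquad \bar f_\iota:=H^N_\iota+q_\iota V_\jmath .
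\]
Then $\bar f_\iota$ is bounded and continuous, and $\bar f_\iota\le f_\iota$ with equality on $C_\iota$.

\begin{lemma}\label{DPP}
For every stopping time $\theta$ of $W$,
\begin{equation}\label{dpp}
V_\iota(x)\le\EE\Big[\int_0^\theta e^{-r_\iota t}\bar f_\iota(Y_t)\,dt+e^{-r_\iota\theta}V_\iota(Y_\theta)\Big].
\end{equation}
Equality holds if $\theta$ does not exceed the first entry time of $Y$ into $D_\iota$.
\end{lemma}

\begin{proof}
Apply (S) with $g=H^N$ at time $\theta\wedge T$, where $T$ is the first jump time of $\alpha$. This bounds $V_\iota(x)$ from above by
\[
\EE\Big[\int_0^{\theta\wedge T}e^{-\lambda_0t}H^N_\iota(Y_t)\,dt+e^{-\lambda_0T}V_\jmath(Y_T)I(T\le\theta)+e^{-\lambda_0\theta}V_\iota(Y_\theta)I(T>\theta)\Big].
\]
Integrating out $T$ gives \eqref{dpp}. Under the last condition we have $\theta\wedge T\le\tau_D$, so (S) gives equality.
\end{proof}

\section{Representation of the value function}\label{sec:rep}

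The next proposition takes the place of the regularity theory for $V$ and of the generalized It\^o formula.

\begin{proposition}\label{rep}
For each $\iota\in M$,
\begin{equation}\label{layerrep}
V_\iota=G_\iota\big[f_\iota\one_{C_\iota}\big]\ \text{ on }S,\qquad\text{and}\qquad f_\iota\ge0\ \text{ on }D_\iota .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $\iota$ and write $v=V_\iota$. Let $P_tg(x):=e^{-rt}\EE g(Y_t)$ and
\[
\Delta_h:=\frac{v-P_hv}h .
\]
Since $G=\int_0^\infty P_t\,dt$ and $v$ is bounded and continuous,
\begin{equation}\label{telescope}
G\Delta_h=\frac1h\int_0^hP_tv\,dt\longrightarrow v\qquad\text{pointwise as }h\downarrow0 .
\end{equation}

(1) \emph{The quotients are bounded.} Let $\tau$ be the first entry time of $Y$ into $D$. Lemma \ref{DPP} with $\theta=h$ and with $\theta=h\wedge\tau$ gives, respectively,
\begin{align}
h\Delta_h(x)&\le\int_0^hP_t\bar f(x)\,dt,\label{upper}\\
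h\Delta_h(x)&=\EE\int_0^{h\wedge\tau}e^{-rt}\bar f(Y_t)\,dt-e^{-rh}\,\EE\big[v(Y_h)I(\tau\le h)\big].\label{exact}
\end{align}
In \eqref{exact} we used that $v(Y_\tau)=0$. As $v\le0$, the two displays yield $|\Delta_h|\le\|\bar f\|_\infty$.

\smallskip
(2) \emph{They converge off the boundary.} If $x\in C$, then $\PP(\tau\le h)=O(h^2)$ by (Y1), and \eqref{exact} gives $\Delta_h(x)\to\bar f(x)=f(x)$. If $x$ is interior to $D$, then $v=0$ near $x$, and (Y1) gives $\Delta_h(x)\to0$. By \eqref{telescope} and dominated convergence,
\begin{equation}\label{almost}
v(x)=G[f\one_C](x)\qquad\text{whenever }G\one_{\partial D}(x)=0 .
\end{equation}

(3) \emph{The boundary does not matter.} Let $\mathbf e=(1,1)$. A point which exceeds a point of $D$ in both coordinates is interior to $D$. By \eqref{flow}, both coordinates of $Y_t^{x+s\mathbf e}$ are strictly increasing in $s\ge 0$, so $Y_t^{x+s\mathbf e}\in\partial D$ for at most one $s$. By Fubini's theorem, $G\one_{\partial D}(x+s\mathbf e)=0$ for almost every $s>0$.

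Choose such numbers $s_n\downarrow0$. Then $Y_t^{x+s_n\mathbf e}$ decreases to $Y_t^x$. The bounded function $f\one_C$ is continuous along decreasing sequences, because $C$ is open and $D$ is stable under increasing the coordinates. We may therefore apply \eqref{almost} at $x+s_n\mathbf e$ and let $n\to\infty$. This proves the formula at every $x\in S$.

\smallskip
Finally, (2) and \eqref{upper} give $0\le\bar f\le f$ in the interior of $D$. By continuity $f\ge0$ on $D$, since each $x\in D$ is the limit of the interior points $x+s\mathbf e$.
\end{proof}

\section{Nonlinear integral equation}\label{sec:nie}

A \emph{candidate} is a pair $\beta=(\beta_1,\beta_2)$ of continuous functions from $(0,\infty)$ to $[0,\infty)$, not necessarily bounded. It determines the regions with layers
\[
C^\beta_\iota:=\{x\in S:x_1>0,\ x_2<\beta_\iota(x_1)\},\qquad
D^\beta_\iota:=\{x\in S:x_1>0,\ x_2\ge\beta_\iota(x_1)\}.
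\]
Let $\zeta_\beta:=\zeta_{C^\beta}$. For $x_1>0$, this is the first time that the chain jumps while the process is in $D^\beta$. For such $x$ define
\begin{equation}\label{Ubeta}
U^\beta(\iota,x):=\EE_{\iota,x}\int_0^{\zeta_\beta}e^{-\lambda_0t}H(\alpha_t,X_t)\,I\big(X^2_t<\beta_{\alpha_t}(X^1_t)\big)\,dt\ \in\ [-m/\lambda_0,\infty].
\end{equation}
This function depends only on $\beta$ and on the data of the problem. We call $\beta$ \emph{admissible} if
\begin{equation}\label{adm}
H_\iota+q_\iota U^\beta_\jmath\ge0\quad\text{on }D^\beta_\iota,\qquad\iota\in M .
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. The optimal stopping boundary $b=(b_1,b_2)$ is the unique admissible solution $\beta$ to the nonlinear integral equation
\begin{equation}\label{IE}
U^\beta\big(\iota,z,\beta_\iota(z)\big)=0\qquad(\iota\in M,\ z>0),
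\end{equation}
and the value function has the representation
\begin{equation}\label{reV}
V(\iota,x)=U^b(\iota,x)\qquad(\iota\in M,\ x_1>0,\ x_2\ge0).
\end{equation}
Moreover, every candidate which solves \eqref{IE}, admissible or not, satisfies $\beta_\iota\le b_\iota$ for both $\iota$.
\end{theorem}

\begin{proof}
By Proposition \ref{rep}, $V$ is a bounded solution of \eqref{system} with $A=C$ and the bounded function $g=H\one_C$. Lemma \ref{firstjump} gives $V=R^C(H\one_C)$. The set $\{x_1>0\}$ is never left, and on it $C=C^b$, so this is \eqref{reV}. Since $V_\iota=0$ and $f_\iota\ge0$ on $D_\iota$, the candidate $b$ solves \eqref{IE} and is admissible.

Now let $\beta$ be any candidate solving \eqref{IE}. Put $U=U^\beta$ and $F_\iota=H_\iota+q_\iota U_\jmath$. By Lemma \ref{firstjump},
\begin{equation}\label{Ulayer}
U_\iota=G_\iota\big[F_\iota\one_{C^\beta_\iota}\big].
\end{equation}
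In the rest of the proof, all points, sets and suprema are restricted to $S^\circ$, which $Y$ never leaves.

\smallskip
(1) \emph{$U_\iota=0$ on $D^\beta_\iota$.} Start $Y$ in $D_\iota^\beta$, and let $\theta$ be the first time that it meets the graph of $\beta_\iota$. By continuity, $Y$ does not visit $C_\iota^\beta$ before $\theta$. Both terms in \eqref{SM}, applied to \eqref{Ulayer}, therefore vanish; the second does so by \eqref{IE}.

\smallskip
(2) \emph{$U\ge V$.} The number $\mu:=\sup(V-U)^+$ is finite, and $F_\iota\ge\bar f_\iota-q_\iota\mu$. Let $\theta$ be the first entry time of $Y$ into $D^\beta_\iota$. We use \eqref{SM} and (1), and then \eqref{dpp} and $V\le0$, to obtain
\[
U_\iota(x)=\EE\int_0^\theta e^{-r_\iota t}F_\iota(Y_t)\,dt\ge\EE\int_0^\theta e^{-r_\iota t}\bar f_\iota(Y_t)\,dt-\kappa\mu\ge V_\iota(x)-\kappa\mu .
\]
Hence $\mu\le\kappa\mu$, and $\mu=0$.

\smallskip
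(3) \emph{$\beta_\iota\le b_\iota$.} The function $H_\iota$ is strictly increasing in $x_2$, being concave in $x_2$ with limit $\infty$. Hence so is $f_\iota$. By (2) and Proposition \ref{rep}, on the open set $O:=\{x_2>b_\iota(x_1)\}$ we have
\[
U_\iota\ge V_\iota=0\qquad\text{and}\qquad F_\iota\ge f_\iota>0 .
\]
Suppose that $x=(z,\beta_\iota(z))$ lies in $O$. Let $\theta$ be the exit time of $Y$ from a small open rectangle $B\ni x$ with closure in $O$. The set $B\cap C^\beta_\iota$ is open and non-empty. By \eqref{IE}, \eqref{SM} and (Y2),
\[
0=U_\iota(x)\ge\EE\int_0^\theta e^{-r_\iota t}\big(F_\iota\one_{C^\beta_\iota}\big)(Y_t)\,dt>0,
\]
which is a contradiction.

\smallskip
(4) \emph{If $\beta$ is admissible, then $\beta=b$.} By (3), $C^\beta\subset C$. Thus $C^\beta$ is bounded and $\nu:=\sup(U-V)$ is finite. By \eqref{adm}, $F_\iota\ge0$ on $C_\iota\setminus C^\beta_\iota$. It follows from \eqref{Ulayer} and \eqref{layerrep} that
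\[
U_\iota\le G_\iota\big[F_\iota\one_{C_\iota}\big]=V_\iota+q_\iota G_\iota\big[(U_\jmath-V_\jmath)\one_{C_\iota}\big]\le V_\iota+\kappa\nu .
\]
Hence $\nu=0$, that is, $U=V$. By (1), $V_\iota$ vanishes on $D^\beta_\iota$, so $b_\iota\le\beta_\iota$. Together with (3), this finishes the proof.
\end{proof}

\begin{remark}
(1) Let $p_t$ be the transition density of $Z$ on $M\times S^\circ$. The process killed at $\zeta_\beta$ has a density $p^\beta_t\le p_t$, and \eqref{IE} becomes
\[
\int_0^\infty\sum_{k\in M}\int_0^\infty\!\!\int_0^{\beta_k(y_1)}e^{-\lambda_0t}\,p^\beta_t\big(\iota,z,\beta_\iota(z);k,y\big)H(k,y)\,dy_2\,dy_1\,dt=0 .
\]
Thus \eqref{IE} and \eqref{reV} are \cite[(5.1), (5.2)]{EM} with the killed density in place of $p_t$. Where $\beta_\iota(z)=0$ a density need not exist, and the expectation \eqref{Ubeta} gives the equation its meaning. The uniqueness proof did not use the equation at those points.

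(2) If $q_1=q_2=0$, then $\zeta_\beta=\infty$, and \eqref{adm} is equivalent to \eqref{EMadm} because $H$ is increasing. In this case Theorem \ref{main} contains \cite[Theorem 5.1]{EM} exactly as stated there.
\end{remark}

\begin{corollary}\label{cor}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, and for $x\in S^\circ$, the time
\[
\tau_*=\inf\{t\ge0:X^2_t\ge b_{\alpha_t}(X^1_t)\}
\]
is almost surely finite and is optimal in \eqref{value}. Here $b$ is the unique admissible solution to \eqref{IE}.
\end{corollary}

\begin{proof}
We have $\tau_*=\tau_D$, which is optimal by Lemma \ref{trunc}. It is finite because $C$ is bounded and $X^1\ge\widetilde X^1$.
\end{proof}

\section{The transition region: a counterexample}\label{sec:ex}

In this section we show that the two corrections are needed. We begin by computing the error in \eqref{EMrep}, whose right-hand side is $R(H\one_C)$.

\begin{proposition}\label{error}
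Let $k_\iota:=-q_\iota V_\jmath\one_{D_\iota}\ge0$. Then
\begin{equation}\label{defect}
V=R(H\one_C)+Rk .
\end{equation}
Formula \eqref{EMrep} holds on $M\times S^\circ$ if and only if, for each $\iota\in M$, either $q_\iota=0$ or $b_\jmath\le b_\iota$. If $q_1,q_2>0$ and $b_1\ne b_2$, then \eqref{EMrep} fails at every point of $M\times S^\circ$. Its right-hand side is then strictly negative at every point $(\iota,z,b_\iota(z))$ with $b_\iota(z)>0$.
\end{proposition}

\begin{proof}
Formula \eqref{layerrep} can be written as $V_\iota=G_\iota[H_\iota\one_{C_\iota}+k_\iota+q_\iota V_\jmath]$. Lemma \ref{firstjump} with $A=M\times S$ gives \eqref{defect}. Under the stated condition, $k$ vanishes on $M\times S^\circ$, and so does $Rk$.

If the condition fails for some $\iota$, then $k_\iota>0$ on the non-empty open set $\{b_\iota(x_1)<x_2<b_\jmath(x_1)\}$. By \eqref{system} and (Y2), $(Rk)_\iota\ge G_\iota k_\iota>0$ on $S^\circ$. If also $q_\jmath>0$, then $(Rk)_\jmath\ge q_\jmath G_\jmath(Rk)_\iota>0$ on $S^\circ$. The last claim follows because $V$ vanishes on the boundary.
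\end{proof}

\begin{example}
Let $\lambda_0=2$ and $q_1=q_2=1$, and take
\[
dX^i_t=dt+X^i_t\,dW^i_t,\qquad H_1(x)=x_1+x_2,\qquad H_2(x)=x_1+x_2-1 .
\]
Assumptions \ref{A1} and \ref{A2} are clear. Assumption \ref{A3} holds because $X^i_t-t$ is a martingale, so that the mean time to enter $(c,\infty)$ is at most $c$. Here $G_1=G_2=:G$ and $-\frac12\le V\le0$.

Recall that $f_\iota\ge0$ on $D_\iota$. As $f_2(0)\le-1$, the origin lies in $C_2$. Then $f_1(0)=V_2(0)<0$, so the origin lies in $C_1$ as well. Hence neither $b_1$ nor $b_2$ is identically zero.

\smallskip
(a) \emph{The equation and the representation in \cite[Theorem 5.1]{EM} both fail.} By Proposition \ref{error}, it suffices to show that $b_1\ne b_2$. Suppose that $b_1=b_2$, and put $w=V_1-V_2$. Then $|w|\le\frac12$, and \eqref{layerrep} and (Y2) give
\[
w=G\big[(1-w)\one_{C_1}\big]\ge\tfrac12\,G\one_{C_1}>0\qquad\text{on }S^\circ .
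\]
This is impossible, since $w$ vanishes outside a bounded set.

\smallskip
(b) \emph{Condition \eqref{EMadm} does not ensure uniqueness for the corrected equation.} Apply Theorem \ref{main} to the problem with no switching, discount rate $3$ and cost $H_2$. It provides a bounded continuous function $\beta_2$ on whose graph $H_2\ge0$ and $G[H_2\one_{C^\beta_2}]=0$. Put $\beta_1\equiv0$ and return to the switching problem. By Lemma \ref{firstjump}, $U^\beta_1=0$ and $U^\beta_2=G[H_2\one_{C_2^\beta}]$. Thus $\beta$ solves \eqref{IE} and satisfies \eqref{EMadm}, although $\beta_1\ne b_1$.
\end{example}

\begin{remark}
In \cite[Section 6]{EM}, the quickest detection of a Markovian drift is reduced to a problem of the form \eqref{value} with $H(\iota,x)=p_1x_1+p_2x_2-\text{const}$. For two regimes with non-zero drifts and $p_1,p_2>0$, Theorem \ref{main} applies to that problem. The boundaries in \cite[Corollary 6.1]{EM} should accordingly be determined from \eqref{adm} and \eqref{IE}.
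\end{remark}

\begin{thebibliography}{99}

\bibitem{CD} C. Cai and T. De Angelis. A change of variable formula with applications to multi-dimensional optimal stopping problems. arXiv:2104.05835.

\bibitem{CCMS} S. Christensen, F. Crocce, E. Mordecki and P. Salminen. On optimal stopping of multidimensional diffusions. \emph{Stochastic Process. Appl.} 129 (2019), 2561--2581.

\bibitem{DP} T. De Angelis and G. Peskir. Global $C^1$ regularity of the value function in optimal stopping problems. \emph{Ann. Appl. Probab.} 30 (2020), 1007--1031.

\bibitem{DuPe} J. du Toit and G. Peskir. Selling a stock at the ultimate maximum. \emph{Ann. Appl. Probab.} 19 (2009), 983--1014.

\bibitem{EM} P. Ernst and H. Mei. Exact optimal stopping for multidimensional linear switching diffusions. arXiv:2107.14441. Journal version: \emph{Math. Oper. Res.} 48 (2023), 1589--1606.

\bibitem{Jacka} S. D. Jacka. Local times, optimal stopping and semimartingales. \emph{Ann. Probab.} 21 (1993), 329--339.

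\bibitem{JN} S. D. Jacka and D. Norgilas. On the compensator in the Doob--Meyer decomposition of the Snell envelope. arXiv:1703.08413.

\bibitem{KR} T. Klimsiak and A. Rozkosz. The early exercise premium representation for American options on multiply assets. arXiv:1306.2014.

\bibitem{LP} Y. Liu and N. Privault. Selling at the ultimate maximum in a regime-switching model. arXiv:1508.06770.

\bibitem{Meyer} P.-A. Meyer. \emph{Probability and Potentials}. Blaisdell, 1966.

\bibitem{Pe05} G. Peskir. On the American option problem. \emph{Math. Finance} 15 (2005), 169--181.

\bibitem{Pe07} G. Peskir. A change-of-variable formula with local time on surfaces. \emph{S\'eminaire de Probabilit\'es XL}, Lecture Notes in Math. 1899, Springer, 2007, 69--96.

\bibitem{PS} G. Peskir and A. N. Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.

\bibitem{Pham} H. Pham. Optimal stopping, free boundary, and American option in a jump-diffusion model. \emph{Appl. Math. Optim.} 35 (1997), 145--164.

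\bibitem{Sh} A. N. Shiryaev. \emph{Optimal Stopping Rules}. Springer, 1978.

\bibitem{YZ} G. Yin and C. Zhu. \emph{Hybrid Switching Diffusions: Properties and Applications}. Springer, 2010.

\end{thebibliography}

\end{document}
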